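\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{A\arabic{condition}}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pd}{\mathbb P^{d-1}}
\newcommand{\Proj}{\mathrm P}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the zero-one law]
{A short proof of the zero-one law for invariant measures
of random walks on the general linear group}
\author{Claude}
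\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grama, Quint and Xiao \cite{GQX}
that algebraic sets have mass $0$ or $1$ for the stationary measure of a strongly
irreducible and proximal random walk, and for the eigenmeasures of its transfer operators.
The proof degenerates a hypersurface of maximal mass to a hyperplane, and uses
no algebraic geometry and no spectral gap.
We also give a short derivation of the local limit theorem for the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and objectives}
Fix $d\geq 2$. We write $|\cdot|$ for the Euclidean norms on $\R^d$ and on its dual
$(\R^d)^*$, and $\Pd$ and $(\Pd)^*$ for the corresponding projective spaces.
For $x=\R v\in\Pd$ and $y=\R f\in(\Pd)^*$, put $\delta(y,x)=\frac{|f(v)|}{|f||v|}$.
The space $M_d$ of real $d\times d$ matrices carries the operator norm $\|\cdot\|$,
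and the group $\GG=GL(d,\R)$ acts on $\Pd$ by $g\,\R v=\R gv$.
The projective space of any other real vector space $E$ is written $\Proj(E)$.
A linear subspace of $\R^d$ is identified with its image in $\Pd$.

Given independent random elements $g_1,g_2,\ldots$ of $\GG$ with common law $\mu$,
we consider the products $G_n=g_n\cdots g_1$, with $G_0=\mathrm{Id}$.
Under strong irreducibility and proximality, the chain $G_nx$ has exactly one
stationary probability measure $\nu$, and Furstenberg \cite{Fur73} proved that
hyperplanes are $\nu$-negligible.
Guivarc'h and Le Page \cite{GL16} obtained the same property for the eigenmeasures
$\nu_s$ of the transfer operators with parameter $s\geq0$.
Grama, Quint and Xiao \cite{GQX} extended both results:
every algebraic set has $\nu_s$-mass $0$ or $1$, for $s\geq 0$ and also for small $s<0$.

The proof in \cite{GQX} transposes Furstenberg's argument from subspaces to varieties.
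Among the irreducible varieties of positive mass, one selects those of least dimension,
and among these the heaviest.
The same scheme is used in other settings by He \cite{He} and by
Khalil, Luethi and Weiss \cite{KLW}.
To conclude, it is shown in \cite{GQX} that the complex Zariski closure of the limit set
is irreducible, by means of closed orbits of algebraic groups and of the walk induced on
a subgroup of finite index.
For $s\neq0$ the family of heaviest varieties depends on a point of the dual space,
and one must show that it is locally constant on the dual limit set.
For $s<0$ the perturbation theory of operators is used as well.
Another approach to algebraic sets is that of Aoun \cite{Aou13}, who turns polynomial
equations into linear ones in auxiliary representations and applies there the theory of
products of random matrices.
For Gibbs measures of Anosov groups, a similar dichotomy appears in the work of
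Dang, Kapovich, Lyubich and Zhao \cite[Section 6.4]{DKLZ}.

The objective of this paper is to prove the zero-one laws of \cite{GQX},
under the same hypotheses, with none of these tools.
For $s\geq0$ the argument is self-contained, and we prove along the way the uniqueness
of $\nu_s$ and the two results on hyperplanes mentioned above.
For $s<0$ we quote a single estimate, due to Benoist and Quint \cite{BQ16},
which concerns only hyperplanes and is also an input of \cite{GQX}.

\subsection{Idea of the proof of the zero-one law}
We fix the degree, instead of minimizing the dimension.
The homogeneous polynomials of degree $m$, restricted to the limit set, define a compact
projective space. On this space the function
\[
F(p)=\nu(\{p=0\})
\]
is upper semicontinuous, and it is the $\mu$-average of $F(p\circ g)$.
Its maximizers therefore form a closed invariant set.
The normalized powers of a proximal matrix $\gamma$ converge to a rank one map
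$v\mapsto h(v)u$, so $p\circ\gamma^n$ converges projectively to $h^m$ whenever $p(u)\neq0$.
It follows that $h^m$ is a maximizer. Its zero set is a hyperplane, hence $F=0$.

For $s\neq0$ we multiply $\nu_s$ by the weight $|Av|^s$ and maximize over the matrix $A$
and the polynomial $p$ together. A maximizer now degenerates to a pair $(A,h^m)$
with $\ker A=\ker h$. If $s>0$, the weight then vanishes on the very set being measured.

The maximum principle for stationary measures goes back to Furstenberg,
and rank one limits are a standard tool in the study of limit sets.
The weighted measures are a matrix version of those of \cite[Lemmas 3.5 and 3.6]{GL16},
which were extended to $s<0$ in \cite{GQX}.
Our contribution is to apply these devices to the space of all equations of a given degree.

\section{Main results}

Let $\Gamma_\mu$ be the closed subsemigroup of $\GG$ generated by $\supp\mu$,
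and put $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. We work under the conditions of \cite{GQX}.

\begin{condition}[Strong irreducibility]\label{A1}
The semigroup $\Gamma_\mu$ preserves no finite union of nonzero proper subspaces of $\R^d$.
\end{condition}

\begin{condition}[Proximality]\label{A2}
Some $\gamma\in\Gamma_\mu$ has an algebraically simple eigenvalue $\rho$
whose modulus exceeds that of all its other eigenvalues.
\end{condition}

The third condition is used only for negative parameters and for the local limit theorem.

\begin{condition}[Exponential moment]\label{A3}
The function $N^\alpha$ is $\mu$-integrable for some $\alpha>0$.
\end{condition}

We fix $\gamma$ as in \ref{A2}. There are $u\in\R^d$ and $h\in(\R^d)^*$ such that
$\gamma u=\rho u$, $h(u)=1$ and
\begin{equation}\label{eq-pi}
\lim_{n\to\infty}\rho^{-n}\gamma^n=\pi,\qquad\text{where } \pi v=h(v)u.
\end{equation}
The \emph{limit set} $\Lambda$ is the closure of $\{\R gu: g\in\Gamma_\mu\}$ in $\Pd$.
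It is $\Gamma_\mu$-invariant and contains $\R u$.
Under \ref{A1} it is the smallest nonempty closed invariant set: for any $v\neq0$
there is $g\in\Gamma_\mu$ with $h(gv)\neq0$, and then $\R\gamma^ngv\to\R u$.

A subset of $\Pd$ is \emph{algebraic} if it is the image of a subset of $\R^d$
which is defined by polynomial equations and is stable under scalar multiplication.
Recall that $\nu$ is the unique probability measure on $\Pd$ with $\mu*\nu=\nu$.
The first statement gives Theorem 2.2 of \cite{GQX}.

\begin{theorem}\label{Thm-nu}
Under conditions \ref{A1} and \ref{A2}, an algebraic set $Y\subset\Pd$ satisfies
$\nu(Y)=1$ if it contains $\Lambda$, and $\nu(Y)=0$ otherwise.
\end{theorem}

For $s\in\R$, $A\in M_d$ and $x=\R v\in\Pd$, define the weight
$w_s(A,x)=(|Av|/|v|)^s\in[0,\infty]$, with the convention $w_0=1$. For $g\in\GG$ we have
\begin{equation}\label{eq-cocycle}
w_s(Ag,x)=w_s(A,gx)\,w_s(g,x).
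\end{equation}
Let $I_\mu^+$ be the set of $s\geq0$ for which $\|g\|^s$ is $\mu$-integrable.
For $s\in I_\mu^+$, and under \ref{A3} for $s\in[-\alpha,0)$, the transfer operator
\[
P_s\varphi(x)=\int_{\GG}w_s(g,x)\varphi(gx)\,\mu(dg)
\]
acts on the continuous functions on $\Pd$, by dominated convergence.
By an \emph{eigenmeasure} of $P_s$ we mean a probability measure $\eta$ on $\Pd$
such that, for some $\kappa>0$,
\begin{equation}\label{eq-eigen}
\eta(P_s\varphi)=\kappa\,\eta(\varphi)
\end{equation}
for all continuous $\varphi$, and hence for all Borel $\varphi\geq0$.
The next statement is known from \cite{GL16} for $s\geq0$ and from
\cite[Proposition 2.7]{GQX} for $s<0$. We shall recover it by the same degeneration argument.

\begin{proposition}\label{Prop-unique}
Under conditions \ref{A1} and \ref{A2}, for every $s\in I_\mu^+$ the operator $P_s$
has exactly one eigenmeasure $\nu_s$, and $\nu_s(\Lambda)=1$.
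If \ref{A3} holds too, there is $s_0>0$ such that the same is true for every $s\in[-s_0,0)$.
\end{proposition}

Note that $\nu_0=\nu$. The second zero-one law gives Theorems 2.6 and 2.8 of \cite{GQX}.

\begin{theorem}\label{Thm-nus}
Under conditions \ref{A1} and \ref{A2}, for every $s\in I_\mu^+$, an algebraic set
$Y\subset\Pd$ satisfies $\nu_s(Y)=1$ if it contains $\Lambda$, and $\nu_s(Y)=0$ otherwise.
If \ref{A3} holds too, there is $s_0>0$, depending only on $\mu$,
such that the same is true for every $s\in[-s_0,0)$.
\end{theorem}

In particular, every proper algebraic subset of the complex Zariski closure of $\Lambda$
is negligible, because its real points form an algebraic set not containing $\Lambda$.
This is the form of the result in \cite[Propositions 5.1, 6.1 and 6.2]{GQX}.

The zero-one law was applied in \cite[Theorem 2.9]{GQX} to the coefficients of $G_n$.
Let $\lambda$ be the top Lyapunov exponent of $\mu$ and $\sigma^2>0$ the asymptotic
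variance of $\log|G_nv|$.

\begin{theorem}\label{Thm-LLT}
Under conditions \ref{A1}, \ref{A2} and \ref{A3}, for all real $a_1<a_2$,
\[
\lim_{n\to\infty}\sigma\sqrt{2\pi n}\;
\PP\big(\log|f(G_nv)|-n\lambda\in[a_1,a_2]\big)=a_2-a_1,
\]
uniformly over unit vectors $f\in(\R^d)^*$ and $v\in\R^d$.
\end{theorem}

Dinh, Kaufmann and Wu \cite{DKW} have proved a stronger version of this theorem
without the zero-one law, by combining Fourier analysis with a smooth partition of unity.
In Section \ref{sec-LLT} we borrow their use of continuous cut-offs and deduce
Theorem \ref{Thm-LLT} from the limit theorems for $\log|G_nv|$ by a conditioning argument.
That section is independent of the others.

\section{Auxiliary statements}

Conditions \ref{A1} and \ref{A2} are in force from now on.

\subsection{The maximum principle}

\begin{lemma}\label{Lem-max}
Let $\Gamma_\mu$ act continuously on the right on a nonempty compact metric space $\Theta$,
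and let $F:\Theta\to\R$ be bounded and upper semicontinuous.
Suppose that for each $\theta\in\Theta$ there is a probability measure $\mu_\theta$
equivalent to $\mu$ such that $F(\theta)=\int F(\theta g)\,\mu_\theta(dg)$.
Then the set $M$ of maximizers of $F$ is nonempty, closed and $\Gamma_\mu$-invariant.
\end{lemma}

\begin{proof}
By semicontinuity, $M$ is nonempty and closed.
If $\theta\in M$, the closed set $\{g\in\Gamma_\mu:\theta g\in M\}$ has full
$\mu_\theta$-measure, so it contains $\supp\mu$.
Thus $\{g\in\Gamma_\mu: Mg\subset M\}$ is a closed semigroup containing $\supp\mu$,
and it equals $\Gamma_\mu$.
\end{proof}

We recall Furstenberg's lemma together with its classical proof
(see \cite[Chapter III, Proposition 2.3]{BL85}).

\begin{lemma}\label{Lem-Fur}
A $\mu$-stationary probability measure $\eta$ on $\Pd$ gives mass $0$ to every proper subspace.
\end{lemma}

\begin{proof}
Let $r$ be the least dimension of a subspace of positive mass.
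Distinct subspaces of dimension $r$ meet in null sets,
so those of maximal mass form a nonempty finite family.
Since $\eta(W)=\int\eta(g^{-1}W)\,\mu(dg)$, this family is permuted by $\mu$-almost every $g$.
Its stabilizer is a closed group, so it contains $\Gamma_\mu$. By \ref{A1}, $r=d$.
\end{proof}

\subsection{Polynomials on the limit set}\label{sec-poly}
For $m\geq1$, let $E_m$ be the finite dimensional space of restrictions of
homogeneous polynomials of degree $m$ to the cone $\{v\neq0:\R v\in\Lambda\}$.
Each $g\in\Gamma_\mu$ maps this cone into itself, so $p\mapsto p\circ g$ is a linear map
of $E_m$. This map is onto, since a polynomial $Q$ equals $(Q\circ g^{-1})\circ g$,
and hence it is invertible.
We obtain a continuous right action of $\Gamma_\mu$ on the compact space $\Proj(E_m)$.
A nonzero element of $E_m$ or $M_d$ and its projective class will be denoted by the same letter.

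For $p\in\Proj(E_m)$, set $Y_p=\{\R v\in\Lambda: p(v)=0\}$. Then
\begin{equation}\label{eq-equiv}
\mathbf 1_{Y_p}(gx)=\mathbf 1_{Y_{p\circ g}}(x),\qquad x\in\Lambda,\ g\in\Gamma_\mu .
\end{equation}

\begin{lemma}\label{Lem-poly}
\leavevmode
\begin{enumerate}
\item If a nonempty algebraic set $Y$ does not contain $\Lambda$,
then $Y\cap\Lambda\subset Y_p$ for some $m\geq1$ and $p\in\Proj(E_m)$.
\item For any probability measure $\eta$ on $\Pd$, the function $p\mapsto\eta(Y_p)$
is upper semicontinuous on $\Proj(E_m)$.
\item Every nonempty closed $\Gamma_\mu$-invariant subset of $\Proj(E_m)$ contains $h^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\R v\in\Lambda\setminus Y$ and a polynomial which vanishes on all the lines
belonging to $Y$, but not at $v$. Its homogeneous components vanish on these lines too,
and one of them is nonzero at $v$. Let $p$ be this component.

(2) If $p_n\to p$, a point outside $Y_p$ is outside $Y_{p_n}$ for all large $n$.
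Fatou's lemma gives $\limsup_n\eta(Y_{p_n})\leq\eta(Y_p)$.

(3) Let $p$ belong to the subset. By the definition of $\Lambda$, there is
$g\in\Gamma_\mu$ with $p(gu)\neq0$. By \eqref{eq-pi},
\[
\rho^{-mn}\,p\circ(g\gamma^n)\longrightarrow p(gu)\,h^m\quad\text{in } E_m,
\]
and the limit is nonzero because $h(u)=1$.
\end{proof}

\section{Proof of Theorem \ref{Thm-nu}}\label{sec-nu}

The compact invariant set $\Lambda$ carries a stationary probability measure,
so $\nu(\Lambda)=1$ by uniqueness.
In view of Lemma \ref{Lem-poly}(1), it remains to show that, for each $m\geq1$,
the function $F(p)=\nu(Y_p)$ vanishes on $\Proj(E_m)$.

This function is upper semicontinuous by Lemma \ref{Lem-poly}(2).
Stationarity and \eqref{eq-equiv} give $F(p)=\int F(p\circ g)\,\mu(dg)$.
By Lemmas \ref{Lem-max} and \ref{Lem-poly}(3), the maximum of $F$ is attained at $h^m$.
Finally, $F(h^m)=\nu(\ker h)=0$ by Lemma \ref{Lem-Fur}. \qed

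\section{Properties of the eigenmeasures}

This section does not use Theorem \ref{Thm-nu} or the uniqueness of $\nu$.

\subsection{Integrability of the weights for negative $s$}
We quote the following estimate from \cite[Lemma 14.11]{BQ16}.
Under \ref{A1}, \ref{A2} and \ref{A3}, there are $c,C>0$ such that,
for all integers $n\geq k\geq0$ and all $x\in\Pd$ and $y\in(\Pd)^*$,
\begin{equation}\label{eq-BQ}
\PP\big(\delta(y,G_nx)\leq e^{-k}\big)\leq Ce^{-ck}.
\end{equation}
As in \cite[Proposition 3.6]{GQX}, we transfer it to the eigenmeasures
by the Cauchy--Schwarz inequality.

\begin{lemma}\label{Lem-neg}
Assume \ref{A3}. There is $s_0>0$ such that, for every $s\in[-s_0,0)$
and every eigenmeasure $\eta$ of $P_s$,
\[
\sup_{\|A\|=1}\int w_s(A,x)^2\,\eta(dx)<\infty .
\]
\end{lemma}

\begin{proof}
Choose $s_0>0$ so small that $2s_0<\min\{\alpha,c/4\}$ and
$a:=\int N^{2s_0}d\mu\leq e^{c/8}$.
By Jensen's inequality, $\kappa=\eta(P_s1)\geq\int N^{-2s_0}d\mu\geq1/a$.
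As $N$ is submultiplicative, $\EE\, w_s(G_n,x)^2\leq a^n$.
Iterating \eqref{eq-eigen} and using \eqref{eq-BQ}, we get
\begin{align*}
\eta\big(\delta(y,\cdot)\leq e^{-n}\big)
&=\kappa^{-n}\int\EE\Big[w_s(G_n,x)\mathbf 1_{\{\delta(y,G_nx)\leq e^{-n}\}}\Big]\eta(dx)\\
&\leq a^{3n/2}\sqrt C\,e^{-cn/2}\leq\sqrt C\,e^{-cn/4}.
\end{align*}
Hence $\int\delta(y,x)^{2s}\eta(dx)\leq\sqrt C\sum_{n\geq0}e^{2s_0(n+1)-cn/4}$,
a finite bound independent of $y$.
If $\|A\|=1$, take a unit linear form $f$ with $|f\circ A|=1$ and put $y=\R(f\circ A)$.
Then $w_s(A,x)\leq\delta(y,x)^s$ for all $x$, and the lemma follows.
\end{proof}

\subsection{Harmonicity of the weighted measures}
Until the end of Section \ref{sec-nus}, we suppose either that $s\in I_\mu^+$,
or that \ref{A3} holds and $s\in[-s_0,0)$, with $s_0$ from Lemma \ref{Lem-neg}.
Let $\eta$ be an eigenmeasure of $P_s$ with eigenvalue $\kappa$. For nonzero $A\in M_d$, set
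\[
Z(A)=\int w_s(A,x)\,\eta(dx),\qquad
\eta^A(dx)=\frac{w_s(A,x)}{Z(A)}\,\eta(dx),\qquad
\mu_A(dg)=\frac{Z(Ag)}{\kappa Z(A)}\,\mu(dg).
\]
The measures $\eta^A$ and $\mu_A$ depend only on the class of $A$ in the compact space
$\Proj(M_d)$, on which $\Gamma_\mu$ acts by right multiplication.

\begin{lemma}\label{Lem-weights}
The function $Z$ is finite, positive and continuous on $M_d\setminus\{0\}$.
The map $A\mapsto\eta^A$ is continuous in total variation, and $\eta^A(\ker A)=0$.
Each $\mu_A$ is a probability measure equivalent to $\mu$ and, for bounded Borel $\varphi$,
\begin{equation}\label{eq-harm}
\eta^A(\varphi)=\int\eta^{Ag}(\varphi\circ g)\,\mu_A(dg).
\end{equation}
\end{lemma}

\begin{proof}
For the first two sentences, it suffices to check that $A\mapsto w_s(A,\cdot)$ is a
continuous map into $L^1(\eta)\setminus\{0\}$, and that $w_s(A,\cdot)$ has integral $0$
over $\ker A$. For $s=0$ this follows from Lemma \ref{Lem-Fur}.

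For $s>0$ the weight is jointly continuous and vanishes exactly on $\ker A$.
So we need only see that the smallest subspace $W$ carrying $\eta$ is $\R^d$.
By \eqref{eq-eigen} with $\varphi=1-\mathbf 1_W$, the subspace $g^{-1}W$ carries $\eta$
for $\mu$-almost every $g$. Thus $W$ is $\Gamma_\mu$-invariant, and $W=\R^d$ by \ref{A1}.

For $s<0$ the weight is positive, and Lemma \ref{Lem-neg} gives $\eta(\ker A)=0$.
If $A_n\to A\neq0$, the functions $w_s(A_n,\cdot)$ converge almost everywhere to
$w_s(A,\cdot)$ and are bounded in $L^2(\eta)$. So they converge in $L^1(\eta)$.

Finally, \eqref{eq-harm} is \eqref{eq-eigen} applied to $w_s(A,\cdot)\varphi$,
in view of \eqref{eq-cocycle}. Taking $\varphi=1$ shows that $\mu_A$,
whose density is positive, has total mass $1$.
\end{proof}

\subsection{Existence and uniqueness of the eigenmeasure}

\begin{proof}[Proof of Proposition \ref{Prop-unique}]
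The map $\eta\mapsto\eta(P_s\,\cdot)/\eta(P_s1)$ is continuous on the weak-$*$ compact
convex set of probability measures on $\Lambda$, and preserves this set.
By the Schauder--Tychonoff theorem it has a fixed point,
which is an eigenmeasure carried by $\Lambda$.

Let $\eta_1,\eta_2$ be any two eigenmeasures, with associated functions $Z_1,Z_2$.
By Lemma \ref{Lem-weights} and homogeneity, $Z_i(A)/\|A\|^s$ lies between two positive
constants. The eigenvalues satisfy $\kappa_i^n=\EE Z_i(G_n)$ for all $n$,
so $\kappa_1=\kappa_2$.

Put $b=Z_1(\pi)/Z_2(\pi)$ and fix a real continuous function $\varphi$ on $\Pd$.
Let $\varphi_A(\R v)=\varphi(\R Av)$ outside $\ker A$ and $\varphi_A=0$ on $\ker A$,
and define on $\Proj(M_d)$
\[
F(A)=\eta_1^A(\varphi_A)-b\,\frac{Z_2(A)}{Z_1(A)}\,\eta_2^A(\varphi_A).
\]
This function is continuous by Lemma \ref{Lem-weights} and dominated convergence.
Since $\varphi_A\circ g=\varphi_{Ag}$ and $\kappa_1=\kappa_2$, identity \eqref{eq-harm} gives
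$F(A)=\int F(Ag)\,\mu_A(dg)$, with $\mu_A$ associated to $\eta_1$.

Let $B$ be a maximizer of $F$. By \ref{A1} there is $g\in\Gamma_\mu$ with $Bgu\neq0$.
By Lemma \ref{Lem-max}, $A=Bg\pi=\lim_n\rho^{-n}Bg\gamma^n$ is a maximizer too.
For this matrix, $\varphi_A$ is constant outside $\ker A$ and $w_s(A,\cdot)$ is
proportional to $w_s(\pi,\cdot)$, so $F(A)=0$.
Therefore $\eta_1(\varphi)-b\,\eta_2(\varphi)=F(\mathrm{Id})\leq0$.
The same holds for $-\varphi$, so $\eta_1=b\,\eta_2$, and necessarily $b=1$.
\end{proof}

\section{Proof of Theorem \ref{Thm-nus}}\label{sec-nus}

We need one more consequence of strong irreducibility.

\begin{lemma}\label{Lem-two}
For every nonzero $B\in M_d$ there is $g\in\Gamma_\mu$ such that $Bgu\neq0$ and $h(gu)\neq0$.
\end{lemma}

\begin{proof}
Let $f$ be a nonzero row of $B$. The common zero set of the quadratic forms
$v\mapsto f(gv)h(gv)$, $g\in\Gamma_\mu$, is $\Gamma_\mu$-invariant.
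These forms span a finite dimensional space, so finitely many of them define this set,
which is therefore a finite union of proper subspaces.
By \ref{A1} it does not contain $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-nus}]
We know that $\nu_s(\Lambda)=1$. By Lemma \ref{Lem-poly}(1), it suffices to show that
$\nu_s(Y_p)=0$ for all $m\geq1$ and $p\in\Proj(E_m)$. Consider the function
\[
F(A,p)=\nu_s^A(Y_p),\qquad (A,p)\in\Proj(M_d)\times\Proj(E_m).
\]
It is upper semicontinuous, by Lemma \ref{Lem-poly}(2) and the continuity of
$A\mapsto\nu_s^A$ in total variation. By \eqref{eq-equiv} and \eqref{eq-harm},
\[
F(A,p)=\int F(Ag,p\circ g)\,\mu_A(dg).
\]
By Lemma \ref{Lem-max}, the set $M$ of maximizers is nonempty, compact and invariant.
So is its projection to $\Proj(E_m)$, and Lemma \ref{Lem-poly}(3) shows that $M$
contains a pair $(B,h^m)$.

Choose $g$ as in Lemma \ref{Lem-two}.
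Acting on this pair by $g\gamma^n$ and letting $n\to\infty$, we find that $(A,h^m)\in M$,
where $A=Bg\pi$. Since $\ker A=\ker h$, Lemma \ref{Lem-weights} gives
\[
\max F=F(A,h^m)=\nu_s^A(\ker A)=0.
\]
In particular $\nu_s(Y_p)=F(\mathrm{Id},p)=0$ for every $p$.
\end{proof}

\section{Proof of the local limit theorem for coefficients}\label{sec-LLT}

\subsection{Auxiliary results}
Assume \ref{A1}, \ref{A2} and \ref{A3}. For unit vectors $v$ and $f$, put $x=\R v$, $y=\R f$ and
\[
S_n=\log|G_nv|-n\lambda,\qquad D_n=\delta(y,G_nx),\qquad
T_n=\log|f(G_nv)|-n\lambda=S_n+\log D_n .
\]
We use two known facts about $S_n$, which originate in the work of Le Page \cite{LeP82}.
The Berry--Esseen bound \cite[Theorem 2.1]{XGL} implies that, for some constant $C_0$,
\begin{equation}\label{eq-conc}
\PP(S_n\in[t,t+1])\leq C_0/\sqrt n,\qquad n\geq1,\ t\in\R,\ x\in\Pd .
\end{equation}
The local limit theorem for the norm cocycle \cite[(1.5)]{XGL} states that,
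uniformly in $x$,
\begin{equation}\label{eq-LLTnorm}
\lim_{n\to\infty}\sigma\sqrt{2\pi n}\;\EE\,\Phi(G_nx,S_n)=\iint\Phi(z,t)\,\nu(dz)\,dt
\end{equation}
when $\Phi(z,t)$ is the product of a H\"older function of $z$ and the indicator of a
bounded interval. Fix a compact interval $J$.
By \eqref{eq-conc}, the functionals on the left of \eqref{eq-LLTnorm} are uniformly
bounded, for the supremum norm, on functions supported in $\Pd\times J$.
By approximation, \eqref{eq-LLTnorm} holds for all continuous $\Phi$ supported in
$\Pd\times J$, uniformly over compact families of such functions.

The next lemma shows that small values of $D_n$ can be neglected.

\begin{lemma}\label{Lem-tail}
For every bounded interval $J$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{|f|=|v|=1}
\sqrt n\;\PP\big(T_n\in J,\ D_n\leq e^{-K}\big)=0.
\]
\end{lemma}

\begin{proof}
The positive constants $C_i$ below depend only on $\mu$ and $J$. For $1\leq k\leq n/2$, let
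\[
\Omega_k=\{T_n\in J,\ e^{-k-1}<D_n\leq e^{-k}\},\qquad H=g_n\cdots g_{n-k+1}.
\]
On $\Omega_k$ we have both $\delta(y,HG_{n-k}x)\leq e^{-k}$ and
$|S_{n-k}|\leq C_1k+\log N(H)$.
The matrix $H$ is independent of $G_{n-k}$ and has the law of $G_k$.
Apply \eqref{eq-BQ} to the first inequality, and Markov's inequality for $N(H)^\alpha$
to the second. For each integer $j\geq0$, we get
\[
\PP(\Omega_k\mid G_{n-k})\leq\min\{Ce^{-ck},\,e^{C_2k-\alpha j}\}
\quad\text{on the event } \{j\leq|S_{n-k}|<j+1\}.
\]
By \eqref{eq-conc} this event has probability at most $C_3/\sqrt n$.
We sum over $j$, using the first bound for $\alpha j\leq(C_2+c)k$ and the second
otherwise, and obtain $\sqrt n\,\PP(\Omega_k)\leq C_4ke^{-ck}$.
Using \eqref{eq-BQ} once more, we have for every integer $K\geq1$
\[
\sqrt n\;\PP\big(T_n\in J,\ D_n\leq e^{-K}\big)
\leq C_4\sum_{k\geq K}ke^{-ck}+C\sqrt n\,e^{-c\lfloor n/2\rfloor}. \qedhere
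\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm-LLT}}
Let $\psi$ be a continuous function on $\R$ with compact support.
For an integer $K\geq1$, choose a continuous $\chi:[0,1]\to[0,1]$ equal to $0$ on
$[0,e^{-K-1}]$ and to $1$ on $[e^{-K},1]$. The functions
\[
\Phi_y(z,t)=\psi\big(t+\log\delta(y,z)\big)\,\chi\big(\delta(y,z)\big),\qquad y\in(\Pd)^*,
\]
extended by $0$ where $\delta(y,z)=0$, form a compact family of continuous functions
supported in a common compact set. By \eqref{eq-LLTnorm}, uniformly in $f$ and $v$,
\[
\lim_{n\to\infty}\sigma\sqrt{2\pi n}\;\EE\big[\psi(T_n)\chi(D_n)\big]
=\int\psi(t)\,dt\int\chi(\delta(y,z))\,\nu(dz).
\]
By stationarity and \eqref{eq-BQ}, the last integral lies between $1-Ce^{-cK}$ and $1$.
Letting $K\to\infty$ and using Lemma \ref{Lem-tail}, we see that
$\sigma\sqrt{2\pi n}\,\EE\,\psi(T_n)$ converges to $\int\psi(t)\,dt$, uniformly in $f$ and $v$.
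The theorem follows by enclosing $\mathbf 1_{[a_1,a_2]}$ between two such functions $\psi$
with arbitrarily close integrals. \qed

\end{document}
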